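# Tighter bounds on the average classical cost of simulating a qubit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many classical bits are needed on average to simulate one use of a qubit channel exactly, given shared randomness. The best known single-shot protocol, due to Schlösser and Kleinmann, uses 1.89 bits and is obtained by compressing the two bits of the Toner–Bacon protocol. We show that fewer than 1.865 bits suffice for all states and all generalized measurements. For projective measurements we reduce the cost below 1.80 bits, which is less than the entropy of the Toner–Bacon message. Both protocols use random tilings of the Bloch sphere, and in most rounds Alice chooses among only three messages. We then show that every single-shot protocol needs more than 1.65 bits on average, even for projective measurements. The best previous lower bound was 1.24 bits.

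## I. Introduction

The amount of classical communication that can replace a quantum system is a basic measure of quantum advantage. Toner and Bacon showed that two bits and shared randomness reproduce all projective measurements on a transmitted qubit [1]. Renner, Tavakoli and Quintino extended this to generalized measurements (POVMs) and proved that two bits are necessary in the worst case [2]. It is now known that a finite alphabet also suffices for the qutrit, but for no larger system [3], while the average cost is finite in every dimension [4].

The optimal average cost is unknown even for the qubit. Schlösser and Kleinmann [5] applied Huffman coding to the two bits of Refs. [1,2] and obtained a single-shot protocol with an average of 1.888 bits. No encoding of these two bits can go below their entropy of 1.850 bits [1,5]. If many rounds are simulated in parallel, the cost for projective measurements is at most 1.28 bits per round [6] and, by a numerical calculation, at least 1.238 bits [7]. To our knowledge, the latter is also the best lower bound for a single round.

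In this work, we narrow the interval from $[1.24,\,1.89]$ to $[1.65,\,1.865]$ for POVMs and to $[1.65,\,1.80]$ for projective measurements. We first observe that the Toner–Bacon protocol depends only on how often each shape occurs in a random partition of the Bloch sphere. The shapes can therefore be regrouped into partitions that are cheaper to encode. We then prove an identity that exchanges the narrow shapes for spherical triangles, which lowers the entropy itself. Finally, we derive the lower bound from a dimension witness whose classical bound we express through the average message length.

## II. Classical simulation of the prepare-and-measure scenario

Alice is given a qubit state with Bloch vector $\vec x$. Mixed states can be sampled from pure ones, so we take $|\vec x|=1$. Bob is given a POVM. After refinement, its effects are $p_b(\mathbb 1+\vec y_b\cdot\vec\sigma)$ with unit vectors $\vec y_b$, and he has to output $b$ with probability $p_b(1+\vec x\cdot\vec y_b)$. For a projective measurement along $\vec y$, this amounts to an output $\pm1$ with expectation value $E(\vec x,\vec y)=\vec x\cdot\vec y$.

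In a classical model the parties share a random variable $\lambda$, and Alice sends one message $c$. Her private randomness can be included in $\lambda$. For each $\lambda$, her strategy is then a partition of the sphere into cells $S_c$. All strategies are assumed to be measurable, and areas are normalized such that the sphere has area 1.

We count communication as in Ref. [5], where codewords may mix bits and trits. A message is a word in a prefix-free code. The alphabet of each letter is fixed by $\lambda$ and the preceding letters, and a letter from an alphabet of size $k\ge2$ costs $\log_2k$ bits. Thus the length of message $c$ is $l_c=\log_2n_c$ for an integer $n_c$, and Kraft's inequality $\sum_c1/n_c\le1$ holds. The average communication cost is

$$
\bar{\mathcal C}=\sup_{\vec x}\ \mathbb E_\lambda\, l_{c(\vec x,\lambda)} .
$$

We say that a protocol has *fixed length* if the message is a single letter whose alphabet depends only on $\lambda$. This is the model of Ref. [4]. The protocol of Ref. [5] is not of this form, and Ref. [2] leaves open whether a fixed-length protocol can use less than two bits on average.

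## III. Simulation protocols

### A. Random tilings

Our protocols have the following form.

1. Alice and Bob share a random tiling of the sphere, together with a code for its cells. They apply a uniformly random rotation to it.
2. Alice sends the codeword of the cell that contains $\vec x$.
3. Bob produces his output from this cell and his measurement.

Because of the rotation, the cost for every $\vec x$ is the expectation of $\sum_c|S_c|\,l_c$, where $|S_c|$ is the area. Random partitions are a familiar tool for exact channel simulation in Euclidean space [8]. On the sphere, the difficulty is to fit cells with prescribed statistics into a tiling.

A *lune* of half-angle $\beta\le\pi/2$ is the region between two meridians whose longitudes differ by $2\beta$. It has area $\beta/\pi$, and $m$ lunes tile the sphere if their half-angles sum to $\pi$. We therefore need random angles with a given distribution and a constant sum. A distribution is called *$m$-mixable* if there are $m$ random variables, each with this distribution, whose sum is constant. We use two known criteria.

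**Lemma 1** [9,10]. *Let a distribution have a density with support $[a,b]$ and mean $\mu$.*

*(i) If the density is monotone and $a+\frac{b-a}{m}\le\mu\le b-\frac{b-a}{m}$, the distribution is $m$-mixable.*

*(ii) If the density is concave, the distribution is $m$-mixable for every $m\ge3$.*

We apply these terms to a finite measure after normalizing it. Suppose that a measure $\nu$ on half-angles is $m$-mixable with mean $\pi/m$. We draw $m$ half-angles with sum $\pi$ and use the resulting tiling in a fraction

$$
\frac{|\nu|}{m}=\int\frac{\beta}{\pi}\,\nu(d\beta) \tag{1}
$$

of the rounds, where $|\nu|$ is the total mass. These rounds contribute an expected number $\nu(d\beta)$ of lunes with half-angle in $d\beta$.

### B. Generalized measurements

In the protocol of Ref. [2], Alice sends the signs of $\vec x\cdot\vec\lambda_1$ and $\vec x\cdot\vec\lambda_2$ for two independent uniform unit vectors. Bob thereby learns a lune that contains $\vec x$. He draws an index $j$ with probability $p_j$. Of the two inward normals of the lune, he selects the normal $\vec n$ with the larger $|\vec y_j\cdot\vec n|$. He outputs $b$ with probability proportional to $p_b\max(0,\vec y_b\cdot\vec n)$. This reproduces every POVM exactly [2, Theorem 1].

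The angle $\alpha$ between $\vec\lambda_1$ and $\vec\lambda_2$ has density $\frac12\sin\alpha$. The four lunes have half-angles $\alpha/2$ and $(\pi-\alpha)/2$, each occurring twice. Hence the expected number of lunes with half-angle in $d\beta$ is

$$
\nu_0(d\beta)=4\sin2\beta\,d\beta,\qquad 0\le\beta\le\pi/2 . \tag{2}
$$

Bob's response depends on the lune containing $\vec x$, but not on the other three. We are therefore free to choose which lunes appear together.

**Result 1.** *All qubit states and POVMs can be simulated exactly in a single shot with $\bar{\mathcal C}<1.865$ bits. There is also a fixed-length protocol with $\bar{\mathcal C}<1.873$ bits, which uses a trit in 72% of the rounds.*

*Proof.* Consider any randomly rotated tiling by lunes, and let Bob respond as above. The probability of outcome $b$ is the expectation of $\sum_c 1[\vec x\in S_c]\,p_B(b|S_c)$. Lunes of equal half-angle differ only by a rotation, so this expectation is determined by the expected number of lunes of each half-angle. Every tiling that realizes $\nu_0$ therefore gives an exact simulation.

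We cut $[0,\pi/2]$ into intervals, starting from the top, such that $\nu_0$ has mean $\pi/m$ on them for $m=3,5,7,10$. The values follow from the closed forms in Appendix A.

| Interval of $\beta$ | Number of lunes $m$ | Fraction of rounds |
|---|---|---|
| $[0.74361,\ \pi/2]$ | 3 | 0.72232 |
| $[0.50680,\ 0.74361]$ | 5 | 0.17813 |
| $[0.38694,\ 0.50680]$ | 7 | 0.05326 |
| $[0.22974,\ 0.38694]$ | 10 | 0.03622 |
| $[0,\ 0.22974]$ | 20 or 21 | 0.01008 |

The density in Eq. (2) is concave, so the first four parts are $m$-mixable by Lemma 1(ii). The last part splits into a 20-mixable measure with mean $\pi/20$ and a 21-mixable measure with mean $\pi/21$, see Appendix A. By Eq. (1), the fractions sum to $\int(\beta/\pi)\,d\nu_0=1$. Sending one letter from an alphabet of size $m$ costs on average at most

$$
0.72232\log_23+0.17813\log_25+0.05326\log_27+0.03622\log_210+0.01008\log_221<1.8726 .
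$$

The rounds with three lunes can be encoded more efficiently. If one lune has half-angle $\beta$, we may assign one bit to it and two bits to each of the others, at an average cost of $2-\beta/\pi$. This is cheaper than a trit when

$$
\beta>\beta^*=\pi(2-\log_23)\approx1.3039 .
$$

At most one lune of a triple exceeds $\beta^*$, since otherwise the third would have half-angle below $0.54$. With $\delta=\pi-2\beta^*$, the total saving is

$$
\Delta=\int_{\beta^*}^{\pi/2}\frac{\beta-\beta^*}{\pi}\,4\sin2\beta\,d\beta=\frac{\delta-\sin\delta}{\pi}>0.00795 . \tag{3}
$$

Thus $\bar{\mathcal C}<1.8647$. ∎

Regrouping does not change the distribution of the area of Alice's cell. The message entropy therefore remains 1.850 bits, and Result 1 is within 0.015 bits of the limit of this method. To go further, we have to change the cells.

### C. Projective measurements

We now mark a point $\vec a$ in every cell and let Bob output $\operatorname{sgn}(\vec y\cdot\vec a)$. As shown by Kochen and Specker [11], this gives $E(\vec x,\vec y)=\vec x\cdot\vec y$ if $\vec a$ has density $4\max(0,\vec x\cdot\vec a)$ with respect to the normalized area. The Toner–Bacon protocol can be viewed as one way to sample from this density [12,13]. We construct a cheaper one.

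The *profile* $h_S(\gamma)$ of a marked cell $S$ is the fraction of the circle of angular radius $\gamma$ around $\vec a$ that lies in $S$. After the random rotation, the distribution of Bob's vector is symmetric around $\vec x$. Its density at angle $\gamma$ from $\vec x$ is $\mathbb E\sum_ch_{S_c}(\gamma)$. All our cells lie in the hemisphere around their marked point, so the simulation is exact if

$$
\mathbb E\sum_ch_{S_c}(\gamma)=4\cos\gamma,\qquad 0<\gamma<\pi/2 . \tag{4}
$$

It is convenient to use the variables $v=\sin^2\beta$ and $t=\sin^2\gamma$. A great circle at distance $\beta$ from $\vec a$ cuts off an arc of angle $2\theta(v,t)$ from the circle of radius $\gamma$, where

$$
\theta(v,t)=\arccos\frac{\tan\beta}{\tan\gamma}\quad\text{for }v<t,\qquad \theta(v,t)=0\quad\text{otherwise}.
$$

A lune marked at its center thus has the profile $h_v=1-\frac2\pi\theta(v,t)$. In these variables $\nu_0=4\,dv$, and we recover Eq. (4) for the Toner–Bacon lunes:

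$$
\int_0^14h_v\,dv=4-\frac8\pi\int_0^{\pi/2}\frac{\tan^2\gamma\cos^2\theta}{1+\tan^2\gamma\cos^2\theta}\,d\theta=4\cos\gamma . \tag{5}
$$

Narrow lunes are expensive because they have a small area. The following identity allows us to remove them. For $v<w<1$, let $G_{v,w}$ be the positive measure on $[w,1]$ defined by

$$
G_{v,w}([w,z])=\frac2\pi\arctan\sqrt{\frac{1/w-1/z}{1/v-1/w}} . \tag{6}
$$

**Lemma 2.** *Let $T$ be a spherical triangle marked at its incenter. Let its inradius be $\beta$ and its vertices be at distances $\rho_i<\pi/2$ from the incenter. With $v=\sin^2\beta$ and $v_i=\sin^2\rho_i$, the measure $G=\sum_{i=1}^3G_{v,v_i}$ has total mass 1, and*

$$
3h_v=2h_T+\int h_z\,G(dz) . \tag{7}
$$

In words, three lunes can be exchanged for two triangles and one wider lune of random width. The proof is given in Appendix B.

**Result 2.** *All qubit states and projective measurements can be simulated exactly in a single shot with $\bar{\mathcal C}<1.80$ bits. There is also a fixed-length protocol with $\bar{\mathcal C}<1.804$ bits, which uses a trit in more than 86% of the rounds.*

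*Proof.* We choose the cells first and arrange them into tilings afterwards.

Cut a lune of half-angle $\psi<\pi/2$ along the equator, and let $T(\psi)$ be one of the two triangles. It has area $\psi/2\pi$. Its incenter lies at latitude $\beta$, where $\cos\beta\sin\psi=\sin\beta$, so that

$$
v(\psi)=\frac{\sin^2\psi}{1+\sin^2\psi} .
$$

The two vertices on the equator satisfy $\cos\rho=\cos\beta\cos\psi$, which gives $v_1=v_2=2v$. The pole has $v_3=1-v$.

We use an expected number $\tau\,dv$ of these triangles for $0\le v\le v_0$, where $\tau=4\pi/(\pi+1)$ and $v_0<1/2$ is fixed below. By Eqs. (5) and (7), condition (4) holds if we add lunes according to the measure

$$
\sigma(dz)=4\,dz-\frac{3\tau}{2}\,1_{[0,v_0]}(z)\,dz+\tau\int_0^{v_0}\Big[G_{v,2v}(dz)+\tfrac12G_{v,1-v}(dz)\Big]dv . \tag{8}
$$

We have to check that $\sigma$ is nonnegative. For $z\le2v_0$, Eq. (6) gives

$$
\int_0^{v_0}G_{v,2v}([0,z])\,dv=\frac2\pi\int_0^{z/2}\arctan\sqrt{1-2v/z}\;dv=\Big(\frac12-\frac1\pi\Big)z .
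$$

The corresponding term in Eq. (8) thus has the constant density $\tau(\frac12-\frac1\pi)=\frac{3\tau}2-4$ on $[0,2v_0]$. The measures $G_{v,1-v}$ vanish below $1-v_0>v_0$. Consequently,

$$
\sigma=0\ \text{ on }[0,v_0],\qquad \sigma\ge\tfrac{3\tau}2\,dz\ \text{ on }[v_0,2v_0],\qquad \sigma\ge4\,dz\ \text{ on }[v_0,1] . \tag{9}
$$

All narrow lunes have disappeared.

The expected total area of the triangles is $\omega=\frac{\tau}{2\pi}\int_0^{v_0}\psi\,dv$. Integrating Eq. (4) over the sphere shows that the lunes have total area $1-\omega$. Their expected number is $|\sigma|=4-\tau v_0$. We fix $v_0$ by requiring

$$
4-\tau v_0=3(1-\omega), \tag{10}
$$

so that their mean half-angle is $\pi/3$. This gives $v_0=0.45991$, corresponding to $\psi=1.17528$, and $\omega=0.13182$. In Appendix C we show that $\sigma$ can be realized entirely by tilings with three cells, used in a fraction $1-\omega$ of the rounds.

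If $m$ angles $\psi$ sum to $\pi$, their triangles tile a hemisphere. Adding the mirror image gives a tiling with $2m$ cells. As before, we cut the range of $\psi$ into intervals with mean $\pi/m$, now for $m=3,4,6,10$.

| Interval of $\psi$ | Number of triangles $2m$ | Fraction of rounds |
|---|---|---|
| $[0.9393,\ 1.1753]$ | 6 | 0.03309 |
| $[0.6502,\ 0.9393]$ | 8 | 0.04791 |
| $[0.3992,\ 0.6502]$ | 12 | 0.03462 |
| $[0.2196,\ 0.3992]$ | 20 | 0.01304 |
| $[0,\ 0.2196]$ | 42 or 44 | 0.00316 |

Mixability is verified in Appendix A. The fixed-length protocol costs at most

$$
\begin{aligned}
&0.86818\log_23+0.03309\log_26+0.04791\log_28+0.03462\log_212\\
&\quad+0.01304\log_220+0.00316\log_244<1.8031 .
\end{aligned}
$$

Giving the widest lunes a one-bit codeword saves at least $0.455\,\Delta>0.0036$ bits, see Appendix C. Thus $\bar{\mathcal C}<1.7995$. ∎

## IV. A dimension witness for the average cost

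A dimension witness bounds a linear function of the behavior in terms of the alphabet size [14]. We use the coefficients $\vec x\cdot\vec y$, a continuous version of the qubit witnesses in Ref. [5], and we bound the witness by the average message length instead.

**Result 3.** *Every exact single-shot simulation of all qubit states and projective measurements has $\bar{\mathcal C}>1.65$ bits.*

The idea is that a short message forces large cells, and large cells carry too little information about the direction of $\vec x$. For a partition with codeword lengths $l_c$, we define

$$
\vec m_c=\int_{S_c}\vec x\,d\vec x,\qquad W=\sum_c|\vec m_c|,\qquad L=\sum_c|S_c|\,l_c .
$$

**Lemma 3.** *Every partition of the sphere and every code satisfy $L\ge4W-1.015$.*

The lemma is proved in Appendix D. Its constant is nearly optimal, since three equal lunes encoded by a trit give $L-4W=\log_23-\frac{3\sqrt3}{2}\approx-1.0131$.

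*Proof of Result 3.* Let $B_c(\vec y,\lambda)\in[-1,1]$ be Bob's expected output on message $c$. We multiply $E(\vec x,\vec y)=\vec x\cdot\vec y$ by $\vec x\cdot\vec y$ and average over both spheres:

$$
\frac13=\mathbb E_\lambda\sum_c\int B_c(\vec y,\lambda)\,\vec m_c\cdot\vec y\;d\vec y\le\mathbb E_\lambda\sum_c\int|\vec m_c\cdot\vec y|\,d\vec y=\frac12\,\mathbb E_\lambda W .
$$

Hence $\mathbb E_\lambda W\ge2/3$. The supremum over $\vec x$ in $\bar{\mathcal C}$ is at least the average over $\vec x$, so Lemma 3 yields

$$
\bar{\mathcal C}\ge\mathbb E_\lambda L\ge\frac83-1.015>1.65 .\qquad∎
$$

The witness also gives a bound that does not depend on the coding convention. Among all sets of a given area, a spherical cap maximizes $|\vec m_c|$, and therefore

$$
|\vec m_c|\le|S_c|\,(1-|S_c|),\qquad W\le1-\sum_c|S_c|^2 . \tag{11}
$$

It follows that $\mathbb E_\lambda\sum_c|S_c|^2\le1/3$. By Jensen's inequality, for a uniformly random state the entropy of the message given $\lambda$ is at least $\log_23$.

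## V. Discussion

We have shown that the optimal average cost of simulating a qubit in a single shot obeys

$$
1.65<\bar{\mathcal C}_{\rm proj}<1.80,\qquad \bar{\mathcal C}_{\rm proj}\le\bar{\mathcal C}_{\rm POVM}<1.865 .
$$

Even protocols whose message length is fixed by the shared randomness improve on the 1.89 bits of Ref. [5]. Together with the parallel protocol of Ref. [6], Result 3 shows that a single round with projective measurements is strictly more expensive than the amortized cost, by more than 0.37 bits. Through the reduction described in Ref. [2], Result 1 also simulates arbitrary local POVMs on any two-qubit state at the same average cost.

The savings come with longer messages in rare rounds. The worst-case costs of our protocols are $\log_221\approx4.4$ bits and $\log_244\approx5.5$ bits, compared with 3 bits in Ref. [5].

We have not determined the optimal cost in either setting. We also do not know whether POVMs can be simulated in a single shot with less than 1.85 bits. Bob's response for POVMs uses the two boundary circles of a lune, and these are not preserved by the exchange in Lemma 2. A response function for triangular cells would be a natural way to close the gap between Results 1 and 2.

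## Appendix A: Intervals and mixability

All numbers in the two tables follow from elementary functions. For the lunes, the expected number and the expected area of cells with half-angle at most $\beta$ are

$$
N(\beta)=4\sin^2\beta,\qquad M(\beta)=\frac{\sin2\beta-2\beta\cos2\beta}{\pi} .
$$

An interval $[a,b]$ has mean $\pi/m$ exactly if $N-mM$ takes the same value at both ends. The mean increases strictly with $a$, so each lower endpoint is unique. The fraction of rounds is $M(b)-M(a)$.

For the triangles, let

$$
I(\psi)=\int_0^\psi\psi'\,dv(\psi')=\frac{\arctan(\sqrt2\tan\psi)}{\sqrt2}-\psi\,[1-v(\psi)] .
$$

Equation (10) reads $v-\frac{3}{2\pi}I=\frac1\tau$, and its left-hand side increases with $\psi$. An interval has mean $\pi/m$ exactly if $v-mI/\pi$ takes the same value at both ends. The fraction of rounds is $\frac{2}{\pi+1}[I(b)-I(a)]$.

The density of $\psi$ is proportional to

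$$
f(\psi)=\frac{dv}{d\psi}=\frac{4\sin2\psi}{(3-\cos2\psi)^2} .
$$

Its first derivative has the sign of $2\sin^4\psi-5\sin^2\psi+1$. Its second derivative has the sign of $-(\cos^22\psi+12\cos2\psi+3)$. Thus $f$ increases for $\psi<0.48$, decreases for $\psi>0.49$, and is concave for $\psi<0.91$. Lemma 1(i) applies to the first two intervals of the second table, because

$$
1.02<\pi/3<1.09,\qquad 0.73<\pi/4<0.86 .
$$

Lemma 1(ii) applies to the next two.

For the last interval of each table we use a simple fact, which is needed again in Appendix C.

> **Splitting.** Let $f_-$ and $f_+$ be nonnegative functions with means $\mu_-<\mu_+$. A linear combination of them is determined by its mass and its first moment. If its mass is positive and its mean lies in $[\mu_-,\mu_+]$, both coefficients are nonnegative.

In both cases the density $f$ on the last interval $[0,r]$ is concave and increasing, with $f(0)=0$. Put $f_-=\min\{f,f(r/2)\}$ and $f_+=f-f_-$. Both functions are nondecreasing. The mean of $f_+$ is at least $3r/4$. The mean of $f_-$ is at most $11r/18$, which is its value for linear $f$.

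The mean of $f$ is $\pi/20.59$ for the lunes and $\pi/21.73$ for the triangles. With $m=20$ and $m=21$, respectively, it lies between $\pi/(m+1)$ and $\pi/m$. Both of these values lie in $[0.64r,\,0.69r]$. Hence $f$ is a sum of two nonnegative combinations of $f_\pm$ with means $\pi/m$ and $\pi/(m+1)$. These combinations are nondecreasing, and Lemma 1(i) shows that they are $m$-mixable and $(m+1)$-mixable.

## Appendix B: Proof of Lemma 2

We first show that for $v<w$,

$$
\theta(v,\min\{t,w\})=\theta(v,t)-\int\theta(z,t)\,G_{v,w}(dz) . \tag{B1}
$$

For $t\le w$ the integral vanishes and the equation is trivial. For $t>w$, substitute

$$
B=\tfrac1v-1,\qquad P=\tfrac1w-1,\qquad Z=\tfrac1z-1,\qquad X=\tfrac1t-1 .
$$

Then $\theta(v,t)=\arccos\sqrt{X/B}$, whose derivative with respect to $X$ is $-1/(2\sqrt X\sqrt{B-X})$. In the variable $Z\in[0,P]$, the measure $G_{v,w}$ has density

$$
\frac{\sqrt{B-P}}{\pi(B-Z)\sqrt{P-Z}} .
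$$

The derivative of the right-hand side of Eq. (B1) with respect to $X$ is therefore

$$
-\frac1{2\sqrt X}\left[\frac1{\sqrt{B-X}}-\frac{\sqrt{B-P}}{\pi}\int_X^P\frac{dZ}{(B-Z)\sqrt{(P-Z)(Z-X)}}\right].
$$

The integral equals $\pi/\sqrt{(B-X)(B-P)}$, so the derivative vanishes. By continuity at $t=w$, Eq. (B1) follows.

Now join the incenter of $T$ to the three vertices and to the three points where the incircle touches the sides. This divides $T$ into six right triangles. Each of the two triangles at vertex $i$ subtends the angle $\theta(v,v_i)$ at the incenter, so $\sum_i\theta(v,v_i)=\pi$. Equation (6) gives $|G_{v,w}|=1-\frac2\pi\theta(v,w)$, and hence $|G|=1$.

Within each of the two sectors at vertex $i$, the circle of radius $\gamma$ lies outside $T$ over an angle $\theta(v,\min\{t,v_i\})$. Using Eq. (B1), we obtain

$$
2h_T=2-\frac2\pi\sum_i\theta(v,\min\{t,v_i\})=2-\frac6\pi\theta(v,t)+\frac2\pi\int\theta(z,t)\,G(dz) .
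$$

Adding $\int h_z\,G(dz)=1-\frac2\pi\int\theta(z,t)\,G(dz)$ gives $3h_v$. ∎

## Appendix C: Arranging the remaining lunes in triples

We now regard $\sigma$ as a measure on half-angles $\beta\in[\beta_0,\pi/2]$, where $\sin^2\beta_0=v_0$, that is, $\beta_0=0.74527$.

A lune may be marked at any point of its equator. If the meridian through the marked point divides it into parts of angles $\beta'$ and $\beta''$, its profile is the average of the profiles of the centered lunes with half-angles $\beta'$ and $\beta''$. Therefore, any six angles in $[0,\pi/2]$ with sum $2\pi$ define a tiling with three cells. Each of the six angles counts as half a lune in Eq. (4).

We separate a monotone part from $\sigma$. Define

$$
g(\beta)=\begin{cases}4.5,&\beta_0\le\beta\le45^\circ,\\ 4.5\sin2\beta,&45^\circ<\beta\le72^\circ,\\ 4\sin2\beta,&72^\circ<\beta\le90^\circ.\end{cases}
$$

This function is nonincreasing. Since $\frac{3\tau}2\sin2\beta_0>4.53$ and $\sin^272^\circ<2v_0$, Eq. (9) shows that $\varepsilon=\sigma-g\,d\beta$ is a nonnegative measure. We also use the two nonincreasing layers

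$$
g_-=\max\{0,\ g-g(72^\circ)\},\qquad g_+=\min\{g,\ g(78^\circ)\} .
$$

The mass and first moment of $\sigma$ are $3(1-\omega)$ and $\pi(1-\omega)$. The other entries below, in radians, follow from $\int\beta\sin2\beta\,d\beta=\frac14\sin2\beta-\frac\beta2\cos2\beta$.

| Measure | Mass | First moment | Mean |
|---|---|---|---|
| $\sigma$ | 2.60454 | 2.72746 | $\pi/3$ |
| $g$ | 2.38284 | 2.48243 | |
| $\varepsilon$ | 0.22170 | 0.24503 | |
| $g_-$ | 0.64828 | 0.60803 | 0.9379 |
| $g_+$ | 1.17525 | 1.30331 | 1.1090 |

**Rounds of the first type.** In a fraction $2|\varepsilon|$ of the rounds, draw an angle $\beta'$ from $\varepsilon/|\varepsilon|$ and set $\mu=(2\pi-\beta')/5$. Then $0.942<\mu<1.108$. By the splitting fact, some nonnegative combination $g_\mu$ of $g_\pm$ is a probability density with mean $\mu$. It is nonincreasing, and it is 5-mixable by Lemma 1(i), because

$$
\beta_0+\tfrac15\big(\tfrac\pi2-\beta_0\big)<0.911,\qquad \tfrac\pi2-\tfrac15\big(\tfrac\pi2-\beta_0\big)>1.40 .
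$$

Draw five angles with density $g_\mu$ and sum $5\mu$. The admissible joint distributions form a compact set with closed graph in $\mu$, so they can be chosen measurably. Together with $\beta'$, these angles define a tiling with three cells.

These rounds realize $\varepsilon$ and, in addition, the density

$$
5\int g_{\mu(\beta')}\,\varepsilon(d\beta')=\alpha_-g_-+\alpha_+g_+ .
$$

This density has mass $5|\varepsilon|=1.1085$ and first moment $2\pi|\varepsilon|-0.24503=1.1479$. Solving the two linear equations gives $\alpha_-\approx0.733$ and $\alpha_+\approx0.539$.

**Rounds of the second type.** What remains of $\sigma$ is

$$
g^*=(1-\alpha_-)g_-+(g-g_--g_+)+(1-\alpha_+)g_+ .
$$

All three terms are nonnegative and nonincreasing. The mean of $g^*$ is $\pi/3$, since this is the mean of $\sigma$ and of the part already used. Moreover,

$$
\beta_0+\tfrac13\big(\tfrac\pi2-\beta_0\big)<1.021<\tfrac\pi3<1.29<\tfrac\pi2-\tfrac13\big(\tfrac\pi2-\beta_0\big).
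$$

Thus $g^*$ is 3-mixable. We realize it by triples of centered lunes in a fraction $1-\omega-2|\varepsilon|$ of the rounds. Together, the two types realize $\sigma$ in a fraction $1-\omega$ of the rounds.

Finally, for $\beta>\beta^*\approx74.7^\circ$ we have $g^*\ge(1-\alpha_+)\,g>0.455\cdot4\sin2\beta$. As in Eq. (3), the variable-length code therefore saves at least $0.455\,\Delta$ in the rounds of the second type.

## Appendix D: Proof of Lemma 3

Write $p_c=|S_c|$, and let $k$ be the number of cells with $p_c>0$. Cells of zero area can be ignored.

**At most two cells.** If $k=1$, then $W=0$. If $k=2$, then $L\ge1$ and $W\le1/2$ by Eq. (11). In both cases $L-4W\ge-1$.

**At least four cells.** Let $q(n)=n\,[\max(0,4-\log_2n)]^2$. Equation (11) and minimization over each $p_c\ge0$ give

$$
L-4W\ge\sum_c\big[(l_c-4)p_c+4p_c^2\big]\ge-\frac Q{16},\qquad Q=\sum_c\frac{q(n_c)}{n_c} .
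$$

We have $q(2)=18$ and $q(3)<17.5$. Also, $q(n)\le16$ for $n\ge4$, and $q(n)<12.02$ for $n\ge6$. We apply Kraft's inequality in three cases.

- If all $n_c\ge4$, then $Q\le16$.
- If some $n_c=3$, the first letter is a trit. At most two codewords have $n_c=3$, and all others have $n_c\ge6$. Hence $Q\le\frac23\cdot17.5+\frac13\cdot12.02<16$.
- If some $n_c=2$, the first letter is a bit. The other codewords, of which there are at least three, have even $n_c$ and $\sum1/n_c\le1/2$. None of them has $n_c=2$, and at most one has $n_c=4$. Hence $Q\le9+4+12.02/4<16.01$.

Thus $L-4W>-1.001$.

**Three cells.** Choose unit vectors $\vec a_c$ with $\vec a_c\cdot\vec m_c=|\vec m_c|$. They form a flat triangle with perimeter $\Pi\le3\sqrt3$. For three numbers, the difference between the maximum and the minimum is half the sum of the pairwise distances. Using the symmetry $\vec x\to-\vec x$, we find

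$$
W\le\int\max_c\,\vec x\cdot\vec a_c\;d\vec x=\frac14\sum_{i<j}\int|\vec x\cdot(\vec a_i-\vec a_j)|\,d\vec x=\frac\Pi8 . \tag{D1}
$$

If all $n_c\ge3$, then $L-4W\ge\log_23-\frac{3\sqrt3}2>-1.014$. Otherwise one codeword, say the first, is a single bit, and the others have length at least 2. Then $L\ge2-p_1$, and it remains to show that

$$
p_1+4W\le3.015 . \tag{D2}
$$

If $p_1\ge1/2$, Eq. (11) gives $p_1+4W\le2+5p_1-6p_1^2\le3$. So let $p_1<1/2$.

Suppose that one side of the triangle has length $s\le5/4$. Its endpoints satisfy $|\vec a_i+\vec a_j|=\sqrt{4-s^2}$, so the Cauchy–Schwarz inequality applied to the other two sides gives

$$
\Pi\le s+\sqrt{8+4\sqrt{4-s^2}} .
$$

The right-hand side increases on $[0,5/4]$ and stays below $5.025$. Equation (D1) then gives $p_1+4W<3.013$.

We may now assume that all sides lie in $[5/4,2]$. Let $A_i$ be the angle at $\vec a_i$ and $s_i$ the opposite side. Put $D=4\max_{j=2,3}\vec x\cdot(\vec a_j-\vec a_1)$. Then

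$$
\begin{aligned}
p_1+4W&\le\int\max\{1+4\vec x\cdot\vec a_1,\ 4\vec x\cdot\vec a_2,\ 4\vec x\cdot\vec a_3\}\,d\vec x\\
&=\frac\Pi2+\int1[D\le0]\,d\vec x+\int(1-D)\,1[0<D<1]\,d\vec x .
\end{aligned}
$$

The set $\{D\le0\}$ is a lune of area $(\pi-A_1)/2\pi$. For a vector $\vec s$ of length $s$, the variable $4\vec x\cdot\vec s$ is uniform on $[-4s,4s]$. The last integral is therefore at most $1/(16s_2)+1/(16s_3)$.

On $[5/4,2]$ we have $1/s\le1.3-0.4s$. The circumradius of the triangle is at most 1, so $s_i\le2\sin A_i$. With $A=(A_2+A_3)/2\in(0,\pi/2)$ and the concavity of the sine, we obtain

$$
\begin{aligned}
p_1+4W&\le\frac{s_1}2+0.475\,(s_2+s_3)+\frac A\pi+0.1625\\
&\le\sin2A+1.9\sin A+\frac A\pi+0.1625 .
\end{aligned}
$$

The last expression is concave on $(0,\pi/2)$. Its maximum is attained where $4\cos^2A+1.9\cos A-2+1/\pi=0$, that is, at $\cos A=0.45303$. There its value is $3.01443$, which proves Eq. (D2). ∎
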